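# Oblivious sketching for logistic regression with $\sqrt d$ rows

Claude

*Autonomous unpublished manuscript*

## Abstract

Does regression on a stream with deletions need memory quadratic in the dimension $d$? The known oblivious sketches for logistic regression have at least $d$ dense rows, even when the data is sparse. We give an oblivious sketch with only $\tilde O(\mu\sqrt d/\varepsilon^2)$ rows that identifies a $(1\pm\varepsilon)$-coreset of the original points in polynomial time. Here $\mu$ is the usual complexity parameter of the data. We prove that $\Omega(\sqrt d)$ rows are necessary.

For points with $s$ non-zero features that are inserted and deleted in a stream, the sketch gives a one-pass polynomial-time algorithm that uses $\tilde O(\mu\sqrt s\,d^{3/2}/\varepsilon^2)$ bits. For constant $s$ and polynomially bounded entries we reach $\tilde O(\mu d/\varepsilon^2)$ bits, which is optimal up to logarithmic factors. The upper bounds also hold, without $\mu$, for least squares and for $\ell_p$ regression with $1\le p\le2$.

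## 1 Introduction

The two standard ways of compressing a regression problem have complementary strengths. A coreset is a small weighted subset of the data, so it inherits the sparsity of the input. It is hard to maintain under deletions, because a discarded point can become essential later. An oblivious sketch $SA$ handles deletions by linearity, but its rows are sums of many data points and are dense. To preserve the column space it needs $d$ such rows, and hence $d^2$ numbers.

The difference matters for text and categorical data, where $d$ is large and each point has few non-zero features. In this paper we drop the requirement that the sketch preserve the column space. The sketch only has to tell us which points belong to a coreset, and for this task about $\sqrt d$ rows are sufficient and necessary.

### 1.1 Related work

**Coresets for logistic regression.** Munteanu, Schwiegelshohn, Sohler and Woodruff [MSSW18] showed that the logistic loss cannot be compressed in general, and introduced the parameter $\mu$. Mai, Musco and Rao [MMR21] obtained coresets of size $\tilde O(\mu^2d/\varepsilon^2)$ from Lewis weights [BLM89, CP15]. Munteanu and Omlor [MO24b] improved the size to $\tilde O(\mu d/\varepsilon^2)$. These constructions do not support deletions.

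**Oblivious sketches for logistic regression.** Munteanu, Omlor and Woodruff [MOW21] gave the first such sketch, with $\operatorname{poly}(\mu d\log n)$ rows and a constant approximation factor. They later made the number of rows almost linear in $d$ [MOW23]. Munteanu and Omlor [MO24a] reached the factor $1+\varepsilon$ with polynomial size by decoding a perturbed sample from the sketch.

All of these methods store $\Omega(d^2)$ numbers, which is known to be necessary for dense least squares problems [CW09]. Drineas et al. [DMMW12] considered finding rows of high leverage in one pass and collecting them afterwards. Their method also maintains a full subspace embedding.

**Sketches for structured rows.** Graphs can be sparsified in dynamic streams in nearly linear space [AGM12, KLM+14]. Kapralov et al. [KLM+14] extended their spectral sparsifier to matrices whose rows come from a known dictionary. A regularized version is used in [BSV26]. This extension has three limitations:

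- It concerns only the $\ell_2$ norm.
- Its decoder tests every dictionary element, which takes time at least $\binom ds$ for $s$-sparse rows. The faster decoder of [KMM+20] is specific to graphs.
- It stores one sketch per doubling of the condition number. The rows $e_i-2e_{i+1}$ and $e_d$ already have condition number $2^{\Omega(d)}$, so the space can be quadratic even for $s=2$.

We remove all three.

### 1.2 Our contributions

As in [MOW21], the labels are folded into the rows $a_i$ of $A\in\mathbb R^{n\times d}$, and the loss is
$$f(Ax)=\sum_i g(a_ix),\qquad g(v)=\ln(1+e^v).$$
For $\mu\ge1$, the matrix $A$ is *$\mu$-complex* if $\|(Ax)^+\|_1\le\mu\|(Ax)^-\|_1$ for all $x$, where $y^+$ and $y^-$ are the positive and negative parts of $y$. An *$\varepsilon$-coreset* is a weighted subset of the rows whose loss is $(1\pm\varepsilon)f(Ax)$ for all $x$. Solving weighted logistic regression on it gives a $(1+O(\varepsilon))$-approximation.

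Unless stated otherwise, entries are integers of absolute value at most $\Delta$. The notation $\tilde O$ hides powers of the logarithms of all parameters, including $n$, $\Delta$ and $1/\delta$.

Our first result concerns turnstile streams, which consist of additive updates to single entries. After the stream, the decoder may look up a few rows of the final matrix adaptively, for instance in external storage.

**Theorem 1.** *There is a distribution over matrices $S\in\{0,\pm1\}^{r\times n}$ with*
$$r=\tilde O(\mu\sqrt d/\varepsilon^2)$$
*and $\tilde O(1)$ non-zeros per column such that the following holds for every $\mu$-complex $A$. Given $SA$, a polynomial-time decoder looks up $\tilde O(\mu d/\varepsilon^2)$ rows of $A$ and, with probability $1-\delta$, outputs an $\varepsilon$-coreset consisting of such rows.*

Look-ups are unnecessary when a point can serve as its own index. In a *dynamic stream*, each update inserts or deletes a record $z\in\{0,1\}^b$. A fixed polynomial-time map $\varphi$ turns a record into a row. At the end, a set of at most $n$ distinct records remains. Records may contain keys, so equal rows are allowed. Sparse vectors are the main example, and feature maps of short inputs are another.

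**Theorem 2.** *Suppose the final data of a dynamic stream is $\mu$-complex. In one pass and with probability $1-\delta$, an $\varepsilon$-coreset of size $\tilde O(\mu d/\varepsilon^2)$ can be computed*

1. *with $\tilde O\big(\mu\varepsilon^{-2}d(\sqrt{bd}+b)\big)$ bits of memory in polynomial time, or*
2. *with $\tilde O(\mu\varepsilon^{-2}db)$ bits of memory in time $2^b$ times a polynomial.*

*The memory bounds include random seeds and decoding, but not the workspace of $\varphi$.*

For $s$-sparse rows we have $b=O(\log n+s\log(d\Delta))$, so the first item uses $\tilde O(\mu\varepsilon^{-2}\sqrt s\,d^{3/2})$ bits. To our knowledge, no subquadratic bound with polynomial decoding time was known for growing $s$, even for least squares.

For constant $s$ and $\Delta=\operatorname{poly}(n)$, the second item runs in polynomial time with $\tilde O(\mu d/\varepsilon^2)$ bits. Up to logarithmic factors, this is the space needed just to store a coreset (Proposition 6.3).

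The exponent of $d$ in Theorem 1 is optimal, even for decoders with unlimited time and many more look-ups.

**Theorem 3.** *Let $d$ be sufficiently large and let $n\ge d^8$ be a multiple of $5$. Let $S\in\mathbb R^{r\times n}$ be random and independent of the input. Consider a decoder that sees $S$ and $SA$ and adaptively looks up at most $n^{1/4}$ rows. Suppose it returns a $1.03$-approximate minimizer of $f(Ax)$ with probability $2/3$ for every $2$-complex real matrix $A$ with singular values in $[n^{-3},n^3]$. Then $r>\sqrt d/14$.*

Theorem 1 also holds for these real matrices, so the two bounds match in the same model. With entrywise updates and no look-ups, $\Omega(d^2)$ bits are needed even for $2$-sparse rows (Proposition 6.2).

**Overview of the analysis.** We simulate Lewis weight sampling, using three ideas.

The first concerns heavy rows. Suppose we know the right inner product, so that $A$ becomes a matrix $U$ of operator norm $O(1)$. We want the rows of $U$ of constant length. A CountSketch [CCF04] with $m$ buckets estimates a row with squared error about $d/m$, which suggests that $m$ must be about $d$. But we only need the length of the row. The inner product of two independent estimates gives the squared length with error about $\sqrt d/m+1/\sqrt m$ (Section 3).

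This amounts to sketching $UU^T$ from both sides. That device is known from compressed matrix multiplication [Pag13], covariance sketching [DSBN15] and support recovery from correlations [PV15]. We read off the indices with an error-correcting code, as in [GLPS12].

The second idea obtains the inner product, although the rank of the sketch is far below $d$. We halve a regularizer repeatedly, as in [LMP13, KLM+14, JLLS23], and at each stage apply the contraction of [CP15] to the rows recovered. There can be more than $d$ stages, so we cannot afford a new sketch for each. We therefore average the sampling estimator over a window of sampling rates. The averaged estimator stays accurate even if the rates depend on the sample, and one sketch serves all stages (Section 4).

The third idea gives the lower bound. For Gaussian data, the sketch depends on the positions of the important rows only through an $r\times r$ covariance matrix. This matrix can be rounded to $O(r^2\log n)$ bits, while finding the rows takes $\Omega(d\log n)$ bits (Section 6).

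Longer proofs are in the appendices.

## 2 Preliminaries

### 2.1 Notation

To treat both models together, we index the rows of $A$ by $z\in\{0,1\}^b$ and assume that at most $n$ of them are non-zero. A *row map* is a function $\varphi$ with $a_z\in\{0,\varphi(z)\}$ for all $z$. In a dynamic stream, $a_z=0$ for absent records. In the look-up model, $b=\lceil\log_2n\rceil$ and $\varphi(z)=a_z$.

We assume that the non-zero singular values of $A$ lie in $[1/\kappa,\kappa]$, where $\kappa\ge4$. For integer matrices we may take $\kappa=(4nd\Delta^2)^d$. Indeed, the non-zero eigenvalues of $A^TA$ are at most $nd\Delta^2$, and their product is a positive integer.

Fix $p\in[1,2]$. For positive definite $Q$ and row vectors $u,v$, put
$$\langle u,v\rangle_Q=uQ^{-1}v^T,\qquad \tau_z(Q)=\langle a_z,a_z\rangle_Q,\qquad w_z(Q)=\tau_z(Q)^{p/2},$$
$$\Psi_\gamma(Q)=\gamma I+\sum_{a_z\ne0}\tau_z(Q)^{p/2-1}a_z^Ta_z .$$
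The map $\Psi_\gamma$ is monotone, and $\Psi_\gamma(cQ)\preceq\sqrt c\,\Psi_\gamma(Q)$ for $c\ge1$. As in [CP15], it is therefore a contraction in the complete metric $\ln\min\{c:Q\preceq cQ',\,Q'\preceq cQ\}$. For $\gamma>0$ it has a unique fixed point $Q(\gamma)$, and iteration shows that
$$\Psi_\gamma(Q)\preceq Q\quad\Longrightarrow\quad Q(\gamma)\preceq Q.\tag{1}$$
The same holds for $\gamma=0$ on the row space of $A$. We call that fixed point $Q_*$.

The *$\ell_p$ Lewis weights* are $w_z=w_z(Q_*)$. Taking a trace gives $\sum_zw_z\le d$. At any fixed point $Q$ we have $Q\succeq\tau_z(Q)^{p/2-1}a_z^Ta_z$, and hence $\tau_z(Q)\le1$.

The letter $C$ denotes absolute constants. For an oversampling factor $k\ge1$ we set
$$L=C\log(nkdb\log(\kappa)/\delta),\qquad J=\lceil\log_2(n/\delta)\rceil,$$
where the constant in $L$ is sufficiently large.

### 2.2 Initial approach

Sampling by Lewis weights gives a coreset. The size in the next lemma agrees with [MO24b] up to logarithmic factors. Appendix B proves it for the sampling distribution that we use.

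**Lemma 2.1.** *Let $A\in\mathbb R^{n\times d}$ be $\mu$-complex, and let $w_i$ be the $\ell_1$ Lewis weights of $[A,\mathbf 1]$. Let $k\ge C\mu\varepsilon^{-2}\ln^3(2n\mu/(\varepsilon\delta))$. Keep the rows independently with probabilities $\pi_i\ge\min\{1,kw_i\}$, and give them weights $1/\pi_i$. With probability $1-\delta$ the result is an $\varepsilon$-coreset.*

Our main technical result is that this sampling can be done from a sketch.

**Theorem 4.** *There are an oblivious sketch $S$ with $O(k(\sqrt{bd}+b))L^{O(1)}$ rows and a decoder with the following property. Given $SA$ and a row map, the output is within total variation distance $\delta$ of the output of this process:*

- *Choose, possibly at random, probabilities $\pi_z\ge\min\{1,kw_z\}$ for the non-zero rows, with $\sum_z\pi_z=O(kd)$.*
- *Output each triple $(z,a_z,\pi_z)$ independently with probability $\pi_z$.*

*The decoder evaluates $\varphi$ at $O((k+L)d)$ distinct points and takes time $\operatorname{poly}(k,d,b,\log(n\kappa/\delta))$. If it may evaluate $\varphi$ everywhere and take $2^b$ times as long, then $O(kb)L^{O(1)}$ rows suffice.*

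The decoder approaches $Q_*$ along a chain. Let $\gamma_0$ be the least power of two that is at least $2n^2\kappa^2$. Put $\gamma_t=2^{-t}\gamma_0$ and $Q_t=Q(\gamma_t)$. Let $R=O(\log(n\kappa))$ be the first index with $\gamma_R\le\kappa^{-2}/2$.

**Lemma 2.2.** *We have $\gamma_0I\preceq Q_0\preceq2\gamma_0I$ and $Q_{t+1}\preceq Q_t\preceq2Q_{t+1}$. Moreover $w_z(Q_t)\le w_z$ for all $t$, and $w_z(Q_R)\ge w_z/2$.*

*Proof.* Clearly $Q_0\succeq\gamma_0I$. Since $w_z(2\gamma_0I)\le1/(2n)$, we have $\Psi_{\gamma_0}(2\gamma_0I)\preceq2\gamma_0I$. Also $\Psi_{\gamma_{t+1}}(Q_t)\preceq Q_t$ and $\Psi_{\gamma_t}(2Q_{t+1})\preceq2Q_{t+1}$. The first two claims now follow from (1).

The row space is invariant under every $Q_t$, so we may restrict to it. There $\Psi_0(Q_t)\preceq Q_t$, which gives $Q_*\preceq Q_t$. Since $\tau_z(Q_*)\le1$, we have $Q_*\succeq A^TA\succeq2\gamma_RI$. Hence $\Psi_{\gamma_R}(2Q_*)\preceq(\tfrac12+\sqrt2)Q_*\preceq2Q_*$, and so $Q_R\preceq2Q_*$. ∎

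We call $Q$ *admissible for stage $t$* if $\frac14Q_t\preceq Q\preceq8Q_t$. In that case
$$\tfrac18\tau_z(Q_t)\le\tau_z(Q)\le4\tau_z(Q_t)\le4.\tag{2}$$

## 3 Finding the important rows

### 3.1 The sketching algorithm

Fix a code $z\mapsto(\chi_1(z),\dots,\chi_{b'}(z))\in\{\pm1\}^{b'}$ of length $b'=O(b)$ that corrects a constant fraction $\rho_0$ of errors in linear time [Spi96]. Put $\chi_0(z)=1$.

A *block* uses four independent random functions on $\{0,1\}^b$, each uniform and pairwise independent. Two are hash functions $h,h'$ with ranges $[m]$ and $[m']$, and two are signs $\sigma,\sigma'$. Applied to a matrix $B$ with rows $v_z$, the block stores
$$y_{\alpha,l}=\sum_{h(z)=\alpha}\sigma(z)\chi_l(z)v_z,\qquad y'_{\alpha'}=\sum_{h'(z)=\alpha'}\sigma'(z)v_z$$
for $\alpha\in[m]$, $0\le l\le b'$ and $\alpha'\in[m']$. Given $\lambda\ge1$, we choose powers of two
$$m=\Theta\big(\lambda(1+\sqrt{d/b})\big),\qquad m'=\Theta\big(\lambda\sqrt{bd}\big).$$
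The first table is the smaller one because it is stored $b'+1$ times. A block has $O(\lambda(\sqrt{bd}+b))$ rows. Let $\Pi$ consist of $CL$ independent blocks.

Now let $L\le\beta=O(k+L)$. A *$\beta$-sketch* assigns each $z$ a level $\ell_z\in\{0,\dots,J\}$ with $\Pr[\ell_z\ge j]=2^{-j}$. The levels are $C\beta d$-wise independent, and independent of $\Pi$. Let $A^{(j)}$ be $A$ with all rows of level below $j$ set to zero. The $\beta$-sketch stores
$$\Pi A^{(0)},\ \Pi A^{(1)},\ \dots,\ \Pi A^{(J-1)},$$
where $\lambda=C\beta$ for a sufficiently large $C$. It is linear and oblivious, and has $O(\beta(\sqrt{bd}+b)LJ)$ rows.

### 3.2 Outline of the analysis

First, $\Pi$ finds the rows that are long compared to the operator norm. The inner product may be chosen after sketching.

**Lemma 3.1.** *Fix $B$, a positive definite $Q$ and $\theta>0$ with $B^TB\preceq\lambda\theta Q$. From $\Pi B$, $Q$ and $\theta$ one can compute in polynomial time a set that, with probability $1-e^{-L}$, contains every $z$ with $\langle v_z,v_z\rangle_Q\ge\theta$ and no $z$ with $\langle v_z,v_z\rangle_Q<\theta/4$.*

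*If a row map for $B$ may be evaluated everywhere, the same holds for a matrix $\Pi$ with $O(\lambda(b+L))$ rows, in time $2^b$ times a polynomial.*

At a given level, long rows may hide shorter ones. We therefore remove rows in decreasing order of length. After each removal, the operator norm of the remainder is small enough for the next application of Lemma 3.1. This recovers the set
$$H_\beta(Q)=\{z:2^{-\ell_z}\le\beta w_z(Q)\}.$$

**Lemma 3.2.** *With probability $1-3\delta$, the levels of a $\beta$-sketch have the following properties.*

1. *No non-zero row has level $J$.*
2. *The set $Z=\{z:2^{-\ell_z}\le32\beta w_z\}$ has $O(\beta d)$ elements.*
3. *Let $Q$ be admissible for some stage. It may depend on the levels, but not on $\Pi$. With probability $1-\delta/R$ over $\Pi$, the decoder computes $H_\beta(Q)$ exactly, and all indices returned by Lemma 3.1 along the way lie in $Z$.*

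Both lemmas are proved in Appendix C.

## 4 Approximating the Lewis weights

Let $\beta_0=CL$ with $C$ sufficiently large, and take a $\beta$-sketch with $\beta=2^{40}\beta_0$. For integers $j$ define
$$X_{z,j}=\begin{cases}1&j\le0,\\ 2^j\,\mathbf 1[\ell_z\ge j]&0<j\le J,\\ X_{z,J}&j>J.\end{cases}$$
Each $X_{z,j}$ has mean one.

Given $Q$ and a non-zero row $a_z$, choose by fixed deterministic rules an integer $j_z$ and a floating-point number $c_z$ such that
$$\big|j_z+\log_2(\beta_0w_z(Q))\big|\le1,\qquad c_z=(1\pm0.01)\,\tau_z(Q)^{p/2-1}.$$
The sampled version of $\Psi_{\gamma_t}$ is
$$\widehat\Psi_t(Q)=\gamma_tI+\sum_{a_z\neq0}W_z\,c_z\,a_z^Ta_z,\qquad W_z=\frac1{40}\sum_{j=j_z-39}^{j_z}X_{z,j}.$$
If $W_z\ne0$ and $\ell_z<J$, then $\ell_z\ge j_z-39$, so $2^{-\ell_z}\le2^{40}\beta_0w_z(Q)$. Thus $\widehat\Psi_t(Q)$ can be computed from the rows in $H_\beta(Q)$.

Changing $Q$ by a constant factor shifts each window by a few positions and leaves most of it in place. This gives a guarantee that is uniform in $Q$.

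**Lemma 4.1.** *With probability $1-\delta$ over the levels, for all $t\le R$ and all $Q$ admissible for stage $t$,*
$$\tfrac14Q_t\preceq\widehat\Psi_t(Q)\preceq4Q_t.$$

*Proof.* Fix $t$. Let $j_z^*$ be an integer nearest to $-\log_2(\beta_0w_z(Q_t))$. By (2), $|j_z-j_z^*|\le4$ for every admissible $Q$. Hence $W_z^-\le W_z\le W_z^+$, where
$$W_z^-=\frac1{40}\sum_{j=j_z^*-35}^{j_z^*-4}X_{z,j},\qquad W_z^+=\frac1{40}\sum_{j=j_z^*-43}^{j_z^*+4}X_{z,j}.$$
These variables do not depend on $Q$, and their means are $0.8$ and $1.2$.

Put $M_z=\tau_z(Q_t)^{p/2-1}a_z^Ta_z$. Then $M_z\preceq w_z(Q_t)Q_t$ and $\gamma_tI+\sum_zM_z=Q_t$. Only the terms with $j>0$ in $W_z^\pm$ are random. Their total is at most $2^{j_z^*+5}/40\le2/(\beta_0w_z(Q_t))$.

Apply Proposition A.1 to these random parts times $Q_t^{-1/2}M_zQ_t^{-1/2}$, with $\rho=2/\beta_0$ and $\nu=1.2$. With probability $1-2e^{-L}$ both deviations are at most $0.1$, and then
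$$\gamma_tI+\sum_zW_z^-M_z\succeq0.7\,Q_t,\qquad \gamma_tI+\sum_zW_z^+M_z\preceq1.3\,Q_t.$$
By (2), $0.49M_z\preceq c_za_z^Ta_z\preceq2.86M_z$. Since $0.7\cdot0.49>\frac14$ and $1.3\cdot2.86<4$, the claim holds for $t$. A union bound over $t$ finishes the proof. ∎

**Lemma 4.2.** *With probability $1-5\delta$, the decoder computes from one $\beta$-sketch a matrix $\widetilde Q$ that is admissible for stage $R$ and satisfies $w_z/8\le w_z(\widetilde Q)\le4w_z$ for all $z$.*

*Proof.* Fix levels for which Lemmas 3.2 and 4.1 hold. Define $\widetilde Q_0=\gamma_0I$ and $\widetilde Q_t=\widehat\Psi_t(\widetilde Q_{t-1})$.

We claim that $\frac14Q_t\preceq\widetilde Q_t\preceq4Q_t$. This holds for $t=0$ by Lemma 2.2. If it holds for $t-1$, then $\widetilde Q_{t-1}$ is admissible for stage $t$ by Lemma 2.2, and Lemma 4.1 gives the claim for $t$.

The whole sequence is a function of $A$ and the levels, and does not depend on $\Pi$. By Lemma 3.2 and a union bound over the $R$ stages, the decoder computes it exactly with probability $1-\delta$. Take $\widetilde Q=\widetilde Q_R$ and use $w_z/2\le w_z(Q_R)\le w_z$. ∎

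## 5 Logistic regression in one pass

*Proof of Theorem 4.* The matrix $S$ consists of the sketch of Section 4 and an independent $\beta'$-sketch with $\beta'=\max\{32k,L\}$ and levels $\ell'_z$. Compute $\widetilde Q$ from the first sketch, and condition on it.

For each non-zero row, fix by a deterministic rule an integer $i_z$ with
$$8kw_z(\widetilde Q)\le2^{-i_z}\le32kw_z(\widetilde Q).$$
Let $i'_z$ be $i_z$ clipped to $[0,J]$, and put $\pi_z=2^{-i'_z}$. Then $\pi_z\ge\min\{1,kw_z\}$ and $\sum_z\pi_z\le128kd+1$.

The sample consists of the non-zero rows with $\ell'_z\ge i'_z$. By Lemma A.2, its law is within distance $\delta$ of independent sampling with probabilities $\pi_z$. If no non-zero row has level $J$, then every sampled row has $\ell_z'\ge i_z$ and so belongs to $H_{\beta'}(\widetilde Q)$. Lemma 3.2 recovers this set, and the decoder selects the sample from it.

The polynomial-time decoder evaluates $\varphi$ only on the sets $Z$ of the two sketches. It aborts if it meets more indices than Lemma 3.2 allows. The total error is $O(\delta)$, and we rescale $\delta$. For the last claim of the theorem, use the second version of Lemma 3.1 throughout. ∎

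*Proof of Theorems 1 and 2.* Append a coordinate equal to $1$ to every data point. Apply Theorem 4 with $p=1$ and with $k=\tilde O(\mu/\varepsilon^2)$ from Lemma 2.1. The output is an $\varepsilon$-coreset with probability $1-2\delta$. The size of the sketch depends on $\kappa$ only through $\log\log\kappa$. This is logarithmic both for integer matrices and for the real matrices of Theorem 3.

Each column of $S$ has $O(bLJ)$ non-zeros. Taking $b=\lceil\log_2n\rceil$ gives Theorem 1.

In a dynamic stream, inserting or deleting $z$ adds or subtracts column $z$ of $S$ times $\varphi(z)$. A sketch with $r$ rows has $r(d+1)$ counters. We store them modulo a number larger than $2n\Delta$, so intermediate values do not matter. Appendix D shows that the seeds and the decoder fit into the same space. This gives Theorem 2. ∎

Theorem 4 applies to other losses as well. Independent sampling with $\pi_i\ge\min\{1,kw_i\}$ and a suitable $k=\tilde O(\varepsilon^{-2})$, followed by rescaling with $\pi_i^{-1/p}$, preserves $\|Ax\|_p$ within $1\pm\varepsilon$ for all $x$ with probability $1-\delta$ [BLM89, CP15, WY23]. We obtain the following.

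**Corollary 5.1.** *For $1\le p\le2$, Theorems 1 and 2 hold without the factor $\mu$, and without any complexity assumption, for $(1\pm\varepsilon)$ subspace embeddings in $\ell_p$ that consist of rescaled rows of $A$. In particular they hold for least squares and $\ell_p$ regression.*

## 6 Lower bounds

For $G\in\mathbb R^{N\times d}$ and $j\in[d]$, let $A(G,j)$ consist of the rows of $G$, the rows of $-G$, $2N$ copies of $-e_j$, and $N$ copies of $e_j$. This matrix is $2$-complex.

**Lemma 6.1.** *Suppose some $x^*$ has $x^*_j=\ln2$ and $\|Gx^*\|_1\le N/100$. Then every $1.03$-approximate minimizer $x$ for $A(G,j)$ satisfies $x_j>0.1$ and $\|Gx\|_1\le4N$.*

*Proof.* The sum $g(v)+g(-v)$ lies between $\max\{|v|,2\ln2\}$ and $|v|+2\ln2$. The function $2g(-v)+g(v)$ equals $\ln(27/4)$ at $v=\ln2$. By convexity it is at least $3\ln2-v/2$ everywhere.

The cost of $x^*$ is thus at most $(\ln27+0.01)N$, so the cost of $x$ is below $3.41N$. This bounds $\|Gx\|_1$. If $x_j\le0.1$, the cost would be at least $(5\ln2-0.05)N>3.41N$. ∎

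Appendix E derives Theorem 3 from this lemma. The lemma also shows that sparsity alone does not help under entrywise updates.

**Proposition 6.2.** *A one-pass turnstile algorithm without look-ups that finds a $1.03$-approximation with probability $2/3$ needs $\Omega(d^2)$ bits. This holds for $2$-complex matrices with $2$-sparse rows and $n,\Delta=O(d^2)$.*

*Proof.* Let $d=2D$, $N=D^2$ and $M=50N$. Alice holds signs $\omega_{ij}$ for $i,j\in[D]$. She sets row $(i,j)$ of $G$ to $M\omega_{ij}e_j$, and sends the memory state to Bob. Bob wants a sign from column $j^*$. He adds $-Me_{D+i}$ to row $(i,j^*)$ for each $i$. Both also make the matching updates to $-G$, and Bob completes the matrix $A(G,j^*)$.

Take $x^*_{j^*}=\ln2$, $x^*_{D+i}=\omega_{ij^*}\ln2$, and zeros elsewhere. Then $Gx^*=0$. By Lemma 6.1, the output has $x_{j^*}>0.1$ and $|\omega_{ij^*}x_{j^*}-x_{D+i}|\le0.08$. Hence $x_{D+i}$ has sign $\omega_{ij^*}$. This solves the index problem on $D^2$ bits, which needs $\Omega(D^2)$ bits of one-way communication [KNR99]. ∎

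The optimality of the second item of Theorem 2 for constant $s$ follows from a known bound for graphs.

**Proposition 6.3.** *For integer $\mu$ with $\mu/\varepsilon^2\le d/2$, storing an $\varepsilon$-coreset of a $\mu$-complex matrix with $2$-sparse rows and $\Delta=O(\mu)$ takes $\Omega(\mu d/\varepsilon^2)$ bits in the worst case.*

*Proof.* Represent an edge $(u,v)$ of weight $c$ in a directed graph by the row $c(e_u-e_v)$. Then $\|(Ax)^+\|_1$ is the integral over $t$ of the weight leaving $\{v:x_v>t\}$. So $A$ is $\mu$-complex if the two directions of every cut are within a factor $\mu$ of each other.

The weight leaving a set $U$ equals $\lim_{t\to\infty}f(tA\mathbf 1_U)/t$. A coreset therefore approximates all directed cuts within $1\pm\varepsilon$. Cheng et al. [CLL+24, Theorem 1.2] show that this takes $\Omega(\mu d/\varepsilon^2)$ bits for such graphs on $d$ vertices. Their instances have weights $1$, $2$ and $1/\mu$, which we multiply by $\mu$. ∎

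## 7 Conclusion

For constant $\mu$ and $\varepsilon$, an oblivious sketch needs $\tilde\Theta(\sqrt d)$ rows to locate a coreset for logistic regression. This gives subquadratic one-pass algorithms for sparse data under deletions, and nearly optimal space when the sparsity is constant. We have not optimized the constants, which are large.

Theorem 3 concerns sketches of the form $SA$ whose decoder treats the row map as a black box. It does not exclude a decoder that exploits sparsity in other ways. It remains open whether $d\operatorname{poly}(s,\log n)$ space and polynomial time can be achieved together for every $s$.

## References

- [AGM12] K. J. Ahn, S. Guha, A. McGregor. Graph sketches: sparsification, spanners, and subgraphs. PODS 2012.
- [BLM89] J. Bourgain, J. Lindenstrauss, V. Milman. Approximation of zonoids by zonotopes. Acta Math., 1989.
- [BSV26] A. Bandekar, A. Sharma, S. Velusamy. A new characterization of streaming decidability of Boolean CSPs under deletions. arXiv:2611.07309.
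- [CCF04] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. Theor. Comput. Sci., 2004.
- [CDL01] A. Chiu, G. Davida, B. Litow. Division in logspace-uniform NC¹. RAIRO Theor. Inform. Appl., 2001.
- [CLL+24] Y. Cheng, M. Li, H. Lin, Z.-Y. Tai, D. Woodruff, J. Zhang. Tight lower bounds for directed cut sparsification and distributed min-cut. arXiv:2406.13231.
- [CP15] M. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. STOC 2015.
- [CW09] K. Clarkson, D. Woodruff. Numerical linear algebra in the streaming model. STOC 2009.
- [DMMW12] P. Drineas, M. Magdon-Ismail, M. Mahoney, D. Woodruff. Fast approximation of matrix coherence and statistical leverage. JMLR, 2012.
- [DSBN15] G. Dasarathy, P. Shah, B. Bhaskar, R. Nowak. Sketching sparse matrices, covariances, and graphs via tensor products. IEEE Trans. Inf. Theory, 2015.
- [GLPS12] A. Gilbert, Y. Li, E. Porat, M. Strauss. Approximate sparse recovery: optimizing time and measurements. SIAM J. Comput., 2012.
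- [JLLS23] A. Jambulapati, J. Lee, Y. Liu, A. Sidford. Sparsifying sums of norms. FOCS 2023.
- [KLM+14] M. Kapralov, Y. T. Lee, C. Musco, C. Musco, A. Sidford. Single pass spectral sparsification in dynamic streams. FOCS 2014.
- [KMM+20] M. Kapralov, A. Mousavifar, C. Musco, C. Musco, N. Nouri, A. Sidford, J. Tardos. Fast and space efficient spectral sparsification in dynamic streams. SODA 2020.
- [KNR99] I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. Comput. Complexity, 1999.
- [LMP13] M. Li, G. Miller, R. Peng. Iterative row sampling. FOCS 2013.
- [MMR21] T. Mai, C. Musco, A. Rao. Coresets for classification – simplified and strengthened. NeurIPS 2021.
- [MO24a] A. Munteanu, S. Omlor. Turnstile $\ell_p$ leverage score sampling with applications. ICML 2024.
- [MO24b] A. Munteanu, S. Omlor. Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation. ICML 2024.
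- [MOW21] A. Munteanu, S. Omlor, D. Woodruff. Oblivious sketching for logistic regression. ICML 2021.
- [MOW23] A. Munteanu, S. Omlor, D. Woodruff. Almost linear constant-factor sketching for $\ell_1$ and logistic regression. ICLR 2023.
- [MSSW18] A. Munteanu, C. Schwiegelshohn, C. Sohler, D. Woodruff. On coresets for logistic regression. NeurIPS 2018.
- [Pag13] R. Pagh. Compressed matrix multiplication. ACM Trans. Comput. Theory, 2013.
- [PT86] A. Pajor, N. Tomczak-Jaegermann. Subspaces of small codimension of finite-dimensional Banach spaces. Proc. AMS, 1986.
- [PV15] P. Pal, P. P. Vaidyanathan. Pushing the limits of sparse support recovery using correlation information. IEEE Trans. Signal Process., 2015.
- [Spi96] D. Spielman. Linear-time encodable and decodable error-correcting codes. IEEE Trans. Inf. Theory, 1996.
- [Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
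- [Wie86] D. Wiedemann. Solving sparse linear equations over finite fields. IEEE Trans. Inf. Theory, 1986.
- [WY23] D. Woodruff, T. Yasuda. Online Lewis weight sampling. SODA 2023.

## A Preliminaries

We use two standard facts about limited independence.

**Proposition A.1.** *Let $Y_i$ be $4L$-wise independent positive semidefinite $d\times d$ matrices with $Y_i\preceq\rho I$ and $\sum_i\mathbb EY_i\preceq\nu I$, where $L\ge\ln(3d)$. With probability $1-e^{-L}$,*
$$\Big\|\sum_i(Y_i-\mathbb EY_i)\Big\|\le C\big(\sqrt{\nu\rho L}+\rho L\big).$$

*Proof.* Let $D$ be the centered sum. Under full independence, the matrix Bernstein inequality [Tro12] gives
$$\Pr[\|D\|\ge u]\le2d\exp\Big(-\frac{u^2}{2\nu\rho+2\rho u/3}\Big).$$
Fix an even $q\in[2L,4L]$. Integrating the tail gives $(\mathbb E\operatorname{tr}D^q)^{1/q}\le C(\sqrt{\nu\rho L}+\rho L)$. This moment is the same under $q$-wise independence. Now apply Markov's inequality. ∎

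**Lemma A.2.** *Let $\Xi$ be a random subset of a finite set. Suppose its membership indicators are $2K$-wise independent with means $\pi_i$, where $\sum_i\pi_i\le M$ and $K\ge e^2M+\ln(4/\delta)$. Then the law of $\Xi$ is within total variation distance $\delta$ of its law under full independence.*

*Proof.* Let $|I|\le K$. Expand $\Pr[\Xi=I]$ by inclusion–exclusion over the elements outside $I$, and keep the terms with fewer than $K$ such elements. The truncated sum is the same under both laws. By Bonferroni's inequalities, its error is at most $\frac{M^K}{K!}\prod_{i\in I}\pi_i$.

These products sum to at most $e^M$ over all $I$. Under both laws, $\Pr[|\Xi|>K]\le M^K/K!$. The distance is therefore at most $4e^M(eM/K)^K\le\delta$. ∎

## B Omitted details from Section 2

*Proof of Lemma 2.1.* We use chaining in the style of [BLM89].

**Two norms.** On the column space of $[A,\mathbf 1]$ define
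$$\|y\|_*=\max_i|y_i|/w_i,\qquad \|y\|_w^2=\sum_iy_i^2/w_i.$$
For $y=[A,\mathbf 1]x$ we have $\|y\|_w^2=x^TQ_*x$. Hence Cauchy–Schwarz gives $\|y\|_*\le\|y\|_w$. Also
$$\|y\|_w^2\le\|y\|_*\|y\|_1.\tag{3}$$
Together these imply $\|y\|_*\le\|y\|_1$. Taking $y=\mathbf 1$ shows that $w_i\ge1/n$.

The dual Sudakov inequality [PT86] says that a Euclidean unit ball can be covered by $\exp(C(\mathbb E\|\Gamma\|/\eta)^2)$ balls of radius $\eta$ in any other norm, where $\Gamma$ is a standard Gaussian vector. For the Euclidean norm $\|\cdot\|_w$, each $\Gamma_i/w_i$ has variance at most one. So $\mathbb E\|\Gamma\|_*\le\sqrt{2\ln(2n)}$.

**Partitions.** By [MOW21, Lemma 2.2], $f(Ax)\ge n/(2\mu)$ for all $x$. Fix $F\ge n/(2\mu)$, and let $K=\{Ax:f(Ax)\le F\}$. Since $g(v)\ge\max\{v,0\}$, every $y\in K$ has $\|y\|_1\le2\mu F$. Thus $K$ has diameter at most $D=4\mu F$ in both $\|\cdot\|_1$ and $\|\cdot\|_*$.

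By (3), a subset of $K$ with $*$-diameter at most $2^{-j}D$ has $w$-diameter at most $2^{-j/2}D$. It can therefore be split into $\exp(C2^j\ln(2n))$ parts with $*$-diameter at most $2^{-j-1}D$. This yields nested partitions of $K$. The $j$-th has at most $\exp(C2^j\ln(2n))$ cells, each with $*$-diameter at most $2^{-j}D$. Fix a representative in every cell.

**Concentration.** Let $\xi_i$ be the sampling indicators, and put $E(y)=\sum_i(\xi_i/\pi_i-1)g(y_i)$. Only indices with $\pi_i<1$ contribute, and for them $\pi_i\ge kw_i$.

Let $y,y'\in K$ with $\|y-y'\|_*\le\eta$. As $g$ is $1$-Lipschitz, each term of $E(y)-E(y')$ has absolute value at most $\eta/k$. The variance is at most
$$\frac\eta k\sum_i|g(y_i)-g(y_i')|\le\frac{2\eta F}k.$$
The same bounds hold for $E(y)$ itself with $\eta=D$, because $g(y_i)\le1+|y_i|\le w_i(n+2\mu F)\le w_iD$.

Let $L'=\ln(2n\mu/(\varepsilon\delta))$. Apply Bernstein's inequality to the root, and to the difference between each level-$j$ representative and its parent, with failure probability $\exp(-C2^jL')$. Each of these quantities is at most
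$$CF\Big(\sqrt{\mu L'/k}+\mu L'/k\Big)=O(\varepsilon F/L').$$
After $j=O(L')$ levels, $E$ varies by at most $n2^{-j}D\le\varepsilon F$ within a cell. A union bound gives $|E(y)|=O(\varepsilon F)$ on $K$.

**All scales.** Apply this to the $O(L')$ powers of two $F$ between $n/(2\mu)$ and $4n^2/\varepsilon$. With probability $1-\delta$, we get $|E(y)|=O(\varepsilon f(y))$ for all $y=Ax$ with $f(y)\le2n^2/\varepsilon$.

Define $E^+$ like $E$, with $\max\{v,0\}$ in place of $g(v)$. Since $1/\pi_i\le n$, we have $|E-E^+|\le n^2$. If $\|y^+\|_1=n^2/\varepsilon$, then $f(y)\le2n^2/\varepsilon$, and so $|E^+(y)|=O(\varepsilon\|y^+\|_1)$. By homogeneity this holds for every $y=Ax$. Hence $|E(y)|=O(\varepsilon f(y))$ also when $f(y)\ge n^2/\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

## C Omitted details from Section 3

### C.1 Heavy rows

*Proof of Lemma 3.1.* Let $P=BQ^{-1}B^T/\theta$. This matrix is positive semidefinite, has rank at most $d$, and has norm at most $\lambda$. Therefore
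$$\sum_uP_{zu}^2\le\lambda P_{zz},\qquad \|P\|_F^2\le\lambda^2d,\qquad \operatorname{tr}P\le\lambda d.$$
We must find all $z$ with $P_{zz}\ge1$, and there are at most $\lambda d$ of them.

**The estimator.** In one block, put
$$\widehat P_{z,l}=\theta^{-1}\sigma(z)\sigma'(z)\,\langle y_{h(z),l},\,y'_{h'(z)}\rangle_Q=\sum_{u,u'}\xi_u\,\xi'_{u'}\,\chi_l(u)P_{uu'}.$$
Here $\xi_u=\sigma(z)\sigma(u)\mathbf 1[h(u)=h(z)]$, and $\xi'_{u'}$ is defined in the same way from $\sigma'$ and $h'$.

We have $\xi_z=\xi_z'=1$. The variables $\xi_u$ are pairwise orthogonal, with $\mathbb E\xi_u^2=1/m$ for $u\ne z$. The same holds for the $\xi'_{u'}$ with $m'$, and the two families are independent. Hence
$$\mathbb E\big(\widehat P_{z,l}-\chi_l(z)P_{zz}\big)^2\le\Big(\frac1m+\frac1{m'}\Big)\lambda P_{zz}+\frac{\lambda^2d}{mm'}\le\eta(2P_{zz}+1).\tag{4}$$
We choose the constants in $m$ and $m'$ so that this holds with $\eta=\min\{\rho_0/24,1/100\}$.

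**Candidates.** Use the first half of the blocks. For each pair $(\alpha,\alpha')$, form the signs of $\langle y_{\alpha,l},y'_{\alpha'}\rangle_Q$ for $l=1,\dots,b'$. Decode this word and its negation, and call the results candidates.

Let $P_{zz}\ge1$. By (4) and Chebyshev's inequality, $\widehat P_{z,l}$ errs by at least $P_{zz}/2$ with probability at most $12\eta$. By Markov's inequality, with probability at least $1/2$ at most a fraction $\rho_0$ of its signs differ from $\chi_l(z)$. In that case the pair $(h(z),h'(z))$ produces $z$. So with probability $1-e^{-L}/2$, every such $z$ is a candidate.

**Testing.** Keep a candidate $z$ if the median of $\widehat P_{z,0}$ over the remaining blocks is at least $1/2$. These blocks are independent of the candidates. By (4), one estimate is on the wrong side of $1/2$ with probability at most $12\eta$ if $P_{zz}\ge1$, and at most $24\eta$ if $P_{zz}<1/4$. Both probabilities are below $1/4$. A Chernoff bound and a union bound over the $O(mm'L)$ candidates prove the first claim.

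**Exhaustive version.** This is the test of [KLM+14]. Use $C(b+L)$ blocks with $m=\Theta(\lambda)$ and $m\ge16\lambda$, and store only the vectors $y_{\alpha,0}$. For each $z$ with $\langle\varphi(z),\varphi(z)\rangle_Q\ge\theta$, compute
$$\sigma(z)\,\frac{\langle y_{h(z),0},\varphi(z)\rangle_Q}{\langle\varphi(z),\varphi(z)\rangle_Q}.$$
Its mean is $1$ if $v_z=\varphi(z)$ and $0$ if $v_z=0$. Its variance is at most $\lambda/m\le1/16$. Keep $z$ if the median exceeds $1/2$, and take a union bound over all $2^b$ indices. ∎

### C.2 Removing rows by length

*Proof of Lemma 3.2.* The first property fails with probability at most $n2^{-J}\le\delta$. For the second, $\mathbb E|Z|\le32\beta d$, and we apply Proposition A.1 in dimension one.

**A bound on the remainders.** For $0\le j<J$, let $\theta_j$ be the largest power of two with $\beta\theta_j^{p/2}\le2^{-j}$. Then
$$2^{-j}\le2\beta\theta_j^{p/2}.\tag{5}$$
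Fix a stage $t$, a level $j$, and a power of two $\theta\in[\theta_j,4]$. Consider
$$D=\sum_{z:\ \ell_z\ge j,\ \tau_z(Q_t)\le16\theta}a_z^Ta_z.$$
Each summand is at most $16\theta Q_t$. By the fixed point equation and (5),
$$\mathbb ED\preceq2^{-j}(16\theta)^{1-p/2}\sum_{a_z\neq0}\tau_z(Q_t)^{p/2-1}a_z^Ta_z\preceq32\beta\theta\,Q_t.$$
Since $\beta\ge L$, Proposition A.1 gives
$$D\preceq C\beta\theta\,Q_t\tag{6}$$
with probability $1-e^{-L}$. There are $O(RJ(J+\log\beta))$ triples $(t,j,\theta)$, so (6) holds for all of them with probability $1-\delta$. This event does not involve $Q$. We show that, together with the first property, it implies the third.

**Decoding.** Let $Q$ be admissible for stage $t$. For each $j$, the decoder runs through $\theta=4,2,1,\dots,\theta_j$. Before step $\theta$ it holds $\Pi B$, where $B$ consists of the rows with $\ell_z\ge j$ and $\tau_z(Q)<2\theta$. Initially $B=A^{(j)}$, by (2).

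Every row of $B$ has $\tau_z(Q_t)\le16\theta$, again by (2). So (6) gives $B^TB\preceq4C\beta\theta Q\preceq\lambda\theta Q$, and Lemma 3.1 applies. Each returned index belongs to a non-zero row of $B$, which therefore equals $\varphi(z)$. The decoder computes $\tau_z(Q)$ for these indices. It subtracts from the sketch exactly the rows with $\tau_z(Q)\ge\theta$, which restores the invariant.

The matrices $B$ in the invariant depend only on $A$, $Q$ and the levels, and not on $\Pi$. A union bound shows that all $O(J(J+\log\beta))$ calls succeed with probability $1-\delta/R$.

**The output.** If $z\in H_\beta(Q)$, then $j=\ell_z<J$ and $\tau_z(Q)\ge\theta_j$. So $z$ is found at level $j$. The decoder obtains $H_\beta(Q)$ by checking the defining inequality on the rows found.

Any index returned at level $j$ has $\theta_j\le4\tau_z(Q)\le16\tau_z(Q_t)$. By (5) and Lemma 2.2, $2^{-\ell_z}\le2^{-j}\le32\beta w_z$. Hence $z\in Z$. ∎

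## D Omitted details from Section 5

We verify the memory bounds of Theorem 2. Both are at least $kdb$, so an additional $\tilde O(kdb)$ bits are affordable.

**Seeds and lists.** A level is the number of leading zeros of a $J$-bit hash value. We obtain these values from a random polynomial of degree $O(\beta d)$ over a binary field whose elements have $O(b+J)$ bits. The seed has $\tilde O(kdb)$ bits. Each block needs $\tilde O(b)$ further random bits.

Candidates are generated and tested one at a time. The retained indices lie in $Z$ and take $\tilde O(kdb)$ bits. Subtractions are made in one working copy of the sketch.

**Linear algebra.** Every matrix that the decoder inverts has the form
$$Q=\gamma I+\sum_{z\in Z}\omega_za_z^Ta_z.$$
The numbers $\gamma$ and $\omega_z$ are floating-point numbers of $\tilde O(1)$ bits. We store only these numbers and the indices.

The decoder uses $Q$ only to find the sign and the leading bits of $\langle y,y'\rangle_Q$ for integer vectors $y,y'$, and to compare this number with a power of two. We have
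$$\langle y,y'\rangle_Q=\frac{\det(Q+y'^Ty)-\det Q}{\det Q}.$$
After scaling by a power of two, it suffices to find individual bits of integer combinations of these two determinants. These integers have polynomial length.

Modulo an odd prime of logarithmic length, we can multiply either matrix by a vector in polynomial time and $\tilde O(d)$ extra space. Wiedemann's randomized algorithm [Wie86] computes a determinant over a polynomially large prime field from $O(d)$ such products, and stores $O(d)$ field elements. Repetition makes its failure probability negligible.

Conversion from residues to binary representation is possible in logarithmic space [CDL01]. We run that conversion and recompute each residue when it is requested. This takes polynomial time and $\tilde O(d)$ extra space. The answers are exact, so the analysis of Sections 3 to 5 is unchanged.

## E Omitted details from Section 6

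*Proof of Theorem 3.* Assume $r\le\sqrt d/14$. Put $N=n/5$ and $q=\lfloor n^{1/4}\rfloor$. All $o(1)$ terms refer to $d\to\infty$.

**The instance.** Let $T\subseteq[N]$ contain each index independently with probability $\rho=d/(4N)$. Given $T$, the rows of $G\in\mathbb R^{N\times d}$ are independent, and row $i$ has law $\mathcal N(0,\nu_iI)$. Here $\nu_i=N^4$ for $i\in T$, and $\nu_i=N^{-4}$ otherwise. The input is $A=A(G,1)$.

With probability $1-o(1)$ we have $3d/16\le|T|\le d/2$, and the singular values of $A$ lie in $[n^{-3},n^3]$. The common kernel of the rows in $T$ is then a uniformly random subspace of dimension at least $d/2$. The projection of $e_1$ onto it has squared length at least $1/4$ with probability $1-o(1)$.

A multiple $x^*$ of this projection has $x_1^*=\ln2$ and $\|x^*\|_2\le2$. It is independent of the rows outside $T$, so $\|Gx^*\|_1$ has conditional expectation at most $2/N$. Thus Lemma 6.1 applies with probability $1-o(1)$. It remains to show that the output $x$ satisfies
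$$\|x\|_2\ge0.1\quad\text{and}\quad\|Gx\|_1\le4N\tag{7}$$
only with probability $o(1)$.

By averaging, fix $S$ and the randomness of the decoder. The sketch is determined by $Y=S'G$ for a fixed $S'\in\mathbb R^{r\times N}$ with columns $s_i$. We may assume that the decoder sees $Y$ and looks up a set $I$ of at most $q$ rows of $G$.

**Rounding the covariance.** For $l=1,\dots,q+1$ in turn, let $B_l$ index a basis of maximum volume among the columns $s_i$ not yet chosen. Let $B=\bigcup_lB_l$. By Cramer's rule, each $s_i$ with $i\notin B$ is a combination of the columns in any one $B_l$, with coefficients in $[-1,1]$.

Let the columns of $F$ form one more basis of maximum volume among the columns outside $B$. Then $s_i=Fc_i$ with $\|c_i\|_\infty\le1$ for $i\notin B$, and
$$FF^T\preceq r^2\sum_{i\in B_l}s_is_i^T\qquad\text{for every }l.\tag{8}$$
Call $T$ *good* if $T\cap B=\emptyset$ and $3d/16\le|T|\le d/2$. Since $|B|\rho\le(q+1)r\rho=o(1)$, the set $T$ is good with probability $1-o(1)$.

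For good $T$, the columns of $Y$ are independent centered Gaussians with covariance
$$N^{-4}S'S'^T+(N^4-N^{-4})F\Gamma F^T,\qquad \Gamma=\sum_{i\in T}c_ic_i^T.$$
Round the entries of $\Gamma$ to the nearest multiples of $N^{-10}$, and add $rN^{-10}$ times the identity. Call the result $\bar\Gamma$. It takes at most $N^{11r^2}$ values, and the eigenvalues of $\bar\Gamma-\Gamma$ lie in $[0,2rN^{-10}]$.

Put $E=(N^4-N^{-4})F(\bar\Gamma-\Gamma)F^T$. In the *perturbed experiment*, the decoder receives $\bar Y$, which is $Y$ with independent $\mathcal N(0,E)$ noise added to each column.

**Comparing the experiments.** Fix a good $T$ and a set $I$ of at most $q$ indices. Given the rows $G_I$, each column of $Y$ has covariance $\Sigma=\sum_{i\notin I}\nu_is_is_i^T$. The corresponding column of $\bar Y$ has the same mean and covariance $\Sigma+E$.

Some $B_l$ is disjoint from $I$. By (8),
$$0\preceq E\preceq2r^3N^{-6}\sum_{i\in B_l}s_is_i^T\preceq2r^3N^{-2}\,\Sigma\preceq\frac{\Sigma}{rd}.$$
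So the two conditional laws have the same support. On it, the density of $Y$ is at most $(1+1/(rd))^{rd/2}<2$ times that of $\bar Y$.

The event that the decoder looks up exactly the set $I$ is determined by the sketch and $G_I$. Given $T$, its probability is therefore at most twice its probability in the perturbed experiment.

**Few rows of $T$ are found.** In the perturbed experiment, the pair $(\bar Y,G)$ is jointly Gaussian given $T$, with independent columns. Within a column, the covariance of $\bar Y$ depends only on $\bar\Gamma$. Entry $i$ of $G$ has variance $\nu_i$, covariance $\nu_is_i$ with $\bar Y$, and covariance zero with the other entries of $G$. Hence, for each fixed $I$, the law of $(\bar Y,G_I)$ depends on $T$ only through $\bar\Gamma$ and $T\cap I$.

For each possible value of $\bar\Gamma$, define a procedure that accesses $T$ only by membership queries. It draws $\bar Y$ and runs the decoder. When the decoder requests row $i$, the procedure asks whether $i\in T$ and draws the row from its conditional Gaussian law. It halts if the prescribed joint covariance is not positive semidefinite. For the true value of $\bar\Gamma$, this procedure reproduces the perturbed experiment.

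For any fixed procedure with at most $q$ membership queries, the number of elements of $T$ found is dominated by a binomial variable with parameters $q$ and $\rho$. It is at least $d/8$ with probability at most $(q\rho)^{d/8}\le N^{-d/16}$. We sum over the values of $\bar\Gamma$ and return to the original experiment:
$$\Pr\big[T\text{ is good and }|T\cap I|\ge d/8\big]\le2N^{11r^2-d/16}=o(1).$$
The last step uses $11r^2\le11d/196$.

**The output fails.** Fix a good $T$ and a set $I$ with $|T\cap I|<d/8$. Then $|T\setminus I|>d/16>r$. So there is a unit vector $\zeta$ supported on $T\setminus I$ with $S'\zeta=0$.

The vector $\zeta^TG$ has independent $\mathcal N(0,N^4)$ entries. It is uncorrelated with $G_I$. It is also uncorrelated with $Y$, because $\sum_i\zeta_i\nu_is_i=N^4S'\zeta=0$. It is therefore independent of $(Y,G_I)$.

The pair $(Y,G_I)$ determines whether the decoder looks up exactly $I$ and, if so, its output $x$. Conditioned on this pair, $\zeta^TGx$ has law $\mathcal N(0,N^4\|x\|_2^2)$. Since $|\zeta^TGx|\le\|Gx\|_1$, the event (7) has conditional probability at most $40/N$.

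Altogether the decoder succeeds with probability $o(1)$, a contradiction. ∎
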